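\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theor}{Theorem}[section]
\newtheorem{lemma}[theor]{Lemma}
\newtheorem{prop}[theor]{Proposition}
\newcommand{\bT}{\mathbb T}
\newcommand{\bN}{\mathbb N}
\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bE}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\e}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Lip}{\operatorname{Lip}}

\begin{document}

\title{Convergence of Hardy Martingales\\ is not a Lipschitz Invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct a separable Banach space $E$ in which every $L^1$-bounded
Hardy martingale converges, although $E$ is Lipschitz isomorphic to
$E\oplus c_0$ and contains all separable metric spaces almost
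isometrically. Hence the analytic Radon--Nikod\'ym property is not
preserved by Lipschitz isomorphisms. The proof provides an operator
from $E$ into $L^1$ that decides the convergence of every
$L^1$-bounded martingale in $E$.
\end{abstract}

\tableofcontents

\section{Introduction}

Give $\bT^\bN$ its Haar measure and the filtration generated by the
coordinates $z_1,z_2,\dots$. A martingale $F=(F_k)$ on this space,
with values in a complex Banach space $X$, is a \emph{Hardy
martingale} if, for $z_1,\dots,z_{k-1}$ fixed,
$$
z_k\mapsto F_k-F_{k-1}\quad\text{belongs to } H^1_0(\bT,X).
$$
The space $X$ has the \emph{analytic Radon--Nikod\'ym property}
(ARNP) if bounded analytic functions from the disk to $X$ have radial
limits almost everywhere \cite{bd}. By the work of Edgar \cite{edgar}
and Garling \cite{garling}, this happens exactly when all
$L^1$-bounded Hardy martingales in $X$ converge. The ARNP lies
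strictly between the Radon--Nikod\'ym property (RNP) and the absence
of subspaces isomorphic to $c_0$. The space $L^1$ separates it from
the former, and $L^1/H^1_0$ separates it from the latter. In $c_0$ the
bounded Hardy martingale $\sum_{m\le k}z_me_m$ diverges.

One of the main uses of Hardy martingales is to produce isomorphic
invariants of Banach spaces; see \cite{bourgain,thin,book}. It is
natural to ask which of these invariants are determined by the metric
alone. Two classical facts suggest that the ARNP should be one of them
(see \cite{hm} and \cite{bl}).
\begin{enumerate}
\item The RNP, that is, convergence of \emph{all} bounded martingales,
is preserved by bi-Lipschitz embeddings between Banach spaces.
\item A separable Banach space that embeds bi-Lipschitzly in $Y$
embeds linearly in $Y^{**}$. Consequently uniform \emph{inequalities}
for Hardy martingales, such as unconditionality of their differences,
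are preserved as well.
\end{enumerate}

We prove that \emph{convergence} of Hardy martingales is not
preserved. From now on Banach spaces are real unless we say otherwise,
$E_\bC=E\oplus iE$ is the complexification of $E$, and $L^1=L^1(\bR)$.
We construct a separable Banach space $E$ and a bounded operator
$S:E\to L^1$ with the following three properties.
\begin{itemize}
\item[(A)] An $L^1$-bounded $E$-valued martingale $(F_k)$ converges in
mean whenever $(SF_k)$ does.
\item[(B)] There is a bi-Lipschitz bijection between $E$ and
$E\oplus c_0$.
\item[(C)] For every $\e>0$, every separable metric space embeds in
$E$ with distortion at most $1+\e$.
\end{itemize}
The scalar inequalities of Bourgain and Garling, which are the
starting point of M\"uller's thin-thick decomposition \cite{thin},
turn (A) into the ARNP of $E_\bC$. By (B), $E_\bC$ is Lipschitz
isomorphic to $E_\bC\oplus c_0(\bC)$, and this space fails the ARNP.
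By the first fact above, $L^1$ in (A) cannot be replaced by a space
with the RNP. In (C) one cannot take $\e=0$, since a Banach space with
an isometric copy of $c_0$ has a linear one \cite{gk}.

The closest earlier work concerns the weaker condition of not
containing $c_0$. Aharoni \cite{aharoni} showed that $c_0$ is
bi-Lipschitz universal for separable metric spaces. Whether every such
universal space contains $c_0$ linearly, and whether Lipschitz
isomorphic separable Banach spaces are isomorphic, are Problems 2 and
3 in Kalton's survey \cite{ksurvey}. Both were recently answered in
the negative by OpenAI \cite{oai1,oai2}; see also \cite{tanaka}. The
theorem of \cite{oai2} gives a separable space that contains no copy
of $c_0$ and satisfies (B). Our result strengthens it, replacing the
absence of $c_0$ by (A) and adding (C). For uniform and coarse
Lipschitz maps, see Kalton \cite{kalton} and Sar{\i} \cite{sari}. We
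know of no earlier result that settles the behaviour of the ARNP under
Lipschitz maps.

The proof rests on an interpolation principle, proved in
Section~\ref{basic}. It says that a suitably localized family of
Lipschitz functions can be linearized on a space satisfying (A). We
test measures against $L^1$-valued maps and apply the construction of
Davis, Figiel, Johnson and Pe{\l}czy\'nski \cite{dfjp}. In the
resulting space, $N$ tests that vary on disjoint sets can only add up
to $O(\sqrt N)$. A martingale that diverges, while its $L^1$-valued
tests converge, would make them add up to a multiple of $N$.

Several ingredients are borrowed. Lemma~\ref{level} adapts the gliding
hump argument behind compact reduction in Lipschitz-free spaces
\cite{kalton,anpp,agpp}. Separating tests by tail cutoffs and by
flattening them near a point is done, for sequences of vectors, in
\cite{oai1,oai2}. Here the flattening is made possible by the absolute
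continuity of a martingale limit, and this is how (A) enters. The
nonlinear shift of Theorem~\ref{shift}, and the change of variables
that deduces (B) from it, are due to \cite{oai2}. We include their
proofs.

\section{Basic Interpolation}\label{basic}

In this section martingales are defined on arbitrary filtered
probability spaces. A Banach space $E$ is \emph{controlled by $L^1$}
if some bounded operator $S:E\to L^1$ satisfies (A). As $\ell^1(L^1)$
is isometric to $L^1$, we may equally allow countably many operators
$S_i:E\to L^1$ and assume in (A) that each $(S_iF_k)_k$ converges in
mean.

Recall that $\bE\, p(F_k)$ increases with $k$ when $p$ is a continuous
seminorm. We call $F$ \emph{Cauchy for $p$} if
$\bE\, p(F_k-F_m)\to0$ as $k,m\to\infty$.

\begin{lemma}\label{sums}
Let $p_1,p_2,\dots$ be continuous seminorms, and let $F$ be a
martingale with $\sup_k\bE\sum_ip_i(F_k)<\infty$. If $F$ is Cauchy for
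each $p_i$, then it is Cauchy for $\sum_ip_i$.
\end{lemma}
\begin{proof}
Put $e_i=\lim_k\bE\, p_i(F_k)$. Monotone convergence gives
$\sum e_i<\infty$. Since $\bE\, p_i(F_k-F_m)\le2e_i$, we may pass to
the limit termwise.
\end{proof}

In particular, a countable $\ell^1$-sum of spaces controlled by $L^1$
is controlled by $L^1$.

Let $M$ be a convex subset of a separable Banach space, with $0\in M$.
Let $\Phi=\bigcup_{j\ge0}\Phi_j$ be a countable family of
$1$-Lipschitz functions $\vp:M\to[-2,2]$. We call $\Phi$
\emph{localized} if the following two conditions hold.
\begin{itemize}
\item[(L1)] There are $1$-Lipschitz functions $t_n:M\to[0,\infty)$
decreasing pointwise to $0$, and numbers $s_j>0$, such that for all
$j,n$ the members of $\Phi_j$ have only finitely many different
restrictions to $\{t_n\le s_j\}$.
\item[(L2)] There is a metric $\varrho$ on $M$ for which every
$\vp\in\Phi$ is uniformly continuous, and
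$$\lim_{j\to\infty}\ \sup_{\vp\in\Phi_j}
\operatorname{diam}_\varrho\{\vp\ne0\}=0 .$$
\end{itemize}
Lipschitz constants and topological notions refer to the norm, unless
$\varrho$ is named.

\begin{theor}\label{interp}
Let $\Phi$ be localized and $0<\e\le1$. There are a separable Banach
space $E$ controlled by $L^1$, a map $K:M\to E$, and functionals
$\vp^*\in E^*$, $\vp\in\Phi$, with the following properties.
\begin{enumerate}
\item $K(0)=0$, $\Lip(K)\le1+2\e$, and $K(M)$ spans a dense subspace
of $E$.
\item $\|\vp^*\|\le1$ and $\vp^*(K(x))=\vp(x)-\vp(0)$ for $x\in M$.
\end{enumerate}
\end{theor}

\paragraph{The Tests.}
Define an isometric embedding $J:\bR\to L^1$ by $J(t)=1_{(0,t)}$ for
$t\ge0$ and $J(t)=-1_{(t,0)}$ for $t<0$. Thus
$\la J(t),u\ra=\int_0^tu$ for $u\in L^\infty$. Fix a $2$-Lipschitz
function $\chi:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1/2]$ and to
$0$ on $[1,\infty)$. For $j,l\ge0$ put $s_{j,l}=2^{-l}s_j$, and define
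families of maps from $M$ to $L^1$ by
$$
\begin{aligned}
\cA_{j,0}&=\{J\circ\vp:\vp\in\Phi_j\},\\
\cA_{j,l+1}&=\cA_{j,l}\cup
\{\chi(t_m/s_{j,l})f: f\in\cA_{j,l},\ m\in\bN\}.
\end{aligned}
$$
We call their members \emph{tests}. Each $\cA_{j,l}$ is countable and
bounded by $2$ in norm, and its members have a common Lipschitz bound
$\Lambda_{j,l}$. Moreover, for every $n$,
\begin{equation}\label{finite}
\cA_{j,l}\ \text{ has finitely many restrictions to }\
\{t_n\le s_{j,l}\}.
\end{equation}
For $l=0$ this is (L1). It passes from $l$ to $l+1$, because all the
factors $\chi(t_m/s_{j,l})$ with $m\ge n$ are equal to $1$ on
$\{t_n\le s_{j,l+1}\}$.

\paragraph{The Spaces.}
Let $\cM$ be the space of finitely supported real measures on $M$ of
total mass zero, normed by
$$\|\mu\|_{\cM}=\sup\Big\{\int h\,d\mu:\ h:M\to\bR,\ \Lip(h)\le1\Big\}.$$
For a test $f$ put $S_f\mu=\int f\,d\mu\in L^1$, so that
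$\|S_f\mu\|_1\le\Lip(f)\|\mu\|_\cM$. We abbreviate $S_{J\circ\vp}$ to
$S_\vp$. Choose $c_{j,l}>0$ with $\sum c_{j,l}\Lambda_{j,l}\le\e$, and
set
\begin{equation}\label{znorm}
\begin{gathered}
p(\mu)=\sup_{\vp\in\Phi}\|S_\vp\mu\|_1,\qquad
p_{j,l}(\mu)=\sup_{f\in\cA_{j,l}}\|S_f\mu\|_1,\\
\|\mu\|_Z=p(\mu)+\sum_{j,l}c_{j,l}\,p_{j,l}(\mu).
\end{gathered}
\end{equation}
These formulas map $\cM$ linearly into an $\ell^1$-sum of the spaces
$\ell^\infty(\Phi,L^1)$ and $\ell^\infty(\cA_{j,l},L^1)$. Let $Z$ be
the closure of the image; we keep the letter $\mu$ for the image of
$\mu$. The operators $S_f$ are coordinate maps on $Z$, and
\eqref{znorm} is valid for all elements of $Z$.

For $z\in Z$ and $n\ge1$ define
$$
\|z\|_n=\inf_{\mu\in\cM}\big(2^{-n}\|\mu\|_\cM+2^n\|z-\mu\|_Z\big),
\qquad
\|z\|_E=\|z\|_Z+\e\sum_{n\ge1}\|z\|_n .
$$
Each $\|\cdot\|_n$ is a continuous seminorm on $Z$. By Fatou's lemma
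the elements with $\|z\|_E<\infty$ form a Banach space. For
$\mu\in\cM$ we have $\|\mu\|_Z\le(1+\e)\|\mu\|_\cM$ and
$\|\mu\|_n\le2^{-n}\|\mu\|_\cM$, whence
$\|\mu\|_E\le(1+2\e)\|\mu\|_\cM$. Let $E$ be the closure of $\cM$ for
$\|\cdot\|_E$, and put
$$K(x)=\delta_x-\delta_0,\qquad \vp^*(z)=\la S_\vp z,1\ra .$$
Then $E$ is separable and the two numbered assertions of
Theorem~\ref{interp} hold. It remains to show that $E$ is controlled
by $L^1$. We use the norm of $E$ through the next estimate.

\begin{lemma}\label{root}
Let $N=4^n$ and $A>0$. Suppose that $\zeta\in Z^*$ has norm at most
$AN$, and that $\zeta(\mu)=\int h\,d\mu$ on $\cM$ for some $h$ with
$\Lip(h)\le A$. Then
$$|\zeta(z)|\le A\e^{-1}\sqrt N\,\|z\|_E,\qquad z\in E.$$
\end{lemma}
\begin{proof}
For $\mu\in\cM$ we have $|\zeta(z)|\le A\|\mu\|_\cM+AN\|z-\mu\|_Z$.
The infimum of the right side over $\mu$ equals $A\sqrt N\|z\|_n$.
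\end{proof}

We will also use that a finite sum of real $A$-Lipschitz functions,
which are nonzero on pairwise disjoint sets, is $2A$-Lipschitz.
Indeed, at most two summands contribute at any pair of points.

For the rest of this section, $F$ is an $E$-valued martingale such
that
\begin{equation}\label{hyp}
\sup_k\bE\|F_k\|_E\le1,\qquad
(S_fF_k)_k\ \text{ converges in mean for every test } f.
\end{equation}

\begin{lemma}\label{level}
The martingale $F$ is Cauchy for every $p_{j,l}$.
\end{lemma}
\begin{proof}
Write $s=s_{j,l}$ and $\chi_m=\chi(t_m/s)$. For $z\in Z$ define
$$
a_n(z)=\sup\|S_fz-S_{f'}z\|_1,\qquad
a_{n,m}(z)=\sup\|S_{\chi_mf}z-S_{\chi_mf'}z\|_1 .
$$
Both suprema run over the pairs $f,f'\in\cA_{j,l}$ that agree on
$\{t_n\le s\}$. These seminorms are bounded by $2p_{j,l+1}$, and $a_n$
decreases with $n$. For $\mu\in\cM$ and $m$ large, $\chi_m=1$ on the
support of $\mu$, so $a_{n,m}(\mu)=a_n(\mu)$. By density,
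\begin{equation}\label{cut}
\lim_{m\to\infty}a_{n,m}(z)=a_n(z),\qquad z\in Z.
\end{equation}
By \eqref{finite} there is a finite set $\cA\subset\cA_{j,l}$,
depending on $n$, with
$$p_{j,l}(z)\le\sum_{f\in\cA}\|S_fz\|_1+a_n(z).$$
In view of \eqref{hyp} it suffices to prove that
$\sup_k\bE\, a_n(F_k)\to0$ as $n\to\infty$.

Suppose instead that $\sup_k\bE\, a_n(F_k)>\delta>0$ for all $n$. By
\eqref{cut} and dominated convergence, for each $n$ there are $m>n$
and $k$ with $\bE\, a_{n,m}(F_k)>\delta$. This inequality persists
when $k$ is increased. So, given a power $N$ of $4$, we find
$n_1<\dots<n_{N+1}$ and a single $k$ with
\begin{equation}\label{many}
\bE\sum_{i=1}^Na_{n_i,n_{i+1}}(F_k)>N\delta .
\end{equation}

For $i\le N$ take any pair $f_i,f_i'\in\cA_{j,l}$ agreeing on
$\{t_{n_i}\le s\}$, and any $u_i$ in the unit ball of $L^\infty$. The
function
$$h_i=\chi_{n_{i+1}}\la f_i-f_i',u_i\ra$$
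is $2\Lambda_{j,l+1}$-Lipschitz and vanishes outside the set
$\{t_{n_i}>s>t_{n_{i+1}}\}$. These sets are pairwise disjoint.
Integration of $h_i$ extends from $\cM$ to a functional on $Z$ of norm
at most $2/c_{j,l+1}$. Hence Lemma~\ref{root} applies to
$h=\sum h_i$ with $A=\max(4\Lambda_{j,l+1},2/c_{j,l+1})$. Taking the
supremum over all $f_i,f_i',u_i$ yields
$$\sum_{i=1}^Na_{n_i,n_{i+1}}(z)\le A\e^{-1}\sqrt N\,\|z\|_E,
\qquad z\in E.$$
For large $N$ this is incompatible with \eqref{hyp} and \eqref{many}.
\end{proof}

The next lemma is a deterministic statement, which we will apply along
each path of $F$. It is essential that the limits $G_\vp$ are
integrable functions and not merely measures.

\begin{lemma}\label{small}
Let $(y_k)$ be a bounded sequence in $E$. Assume that for every
$\vp\in\Phi$ the sequence $S_\vp y_k$ converges in the norm of $L^1$,
with limit $G_\vp$. Then
$$\lim_{j\to\infty}\ \sup_{\vp\in\Phi_j}\|G_\vp\|_1=0.$$
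\end{lemma}
\begin{proof}
Otherwise there are $\delta>0$ and $\vp_i\in\Phi_{j_i}$, with
$j_i\to\infty$ and $\|G_{\vp_i}\|_1>\delta$. The sets
$O_i=\{\vp_i\ne0\}$ are nonempty and their $\varrho$-diameters tend to
zero. We claim that, after passing to a subsequence, there are $u_i$
in the unit ball of $L^\infty$ such that
\begin{equation}\label{claim}
\la G_{\vp_i},u_i\ra>\delta,\qquad
\Lip\Big(\sum_{i\le N}h_i\Big)\le2\quad\text{for all }N,
\end{equation}
where $h_i(x)=\int_0^{\vp_i(x)}u_i$. Note that each $h_i$ is
$1$-Lipschitz and vanishes outside $O_i$.

Pick $x_i\in O_i$. We may assume that $(x_i)$ is either uniformly
separated or Cauchy in the metric $\varrho$. In the first case the
sets $O_i$ are disjoint from some index on, and
$u_i=\operatorname{sign}G_{\vp_i}$ proves the claim.

In the second case (L2) shows that $b_i=\lim_m\vp_i(x_m)$ exists, and
that
\begin{equation}\label{shrink}
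\lim_{m\to\infty}\ \sup_{x\in O_m}|\vp_i(x)-b_i|=0 .
\end{equation}
Since $G_{\vp_i}\in L^1$, there is $\eta_i>0$ so small that
$$u_i(t)=1_{\{|t-b_i|\ge\eta_i\}}\operatorname{sign}G_{\vp_i}(t)$$
still satisfies $\la G_{\vp_i},u_i\ra>\delta$. With this choice $h_i$
is locally constant outside the closed set
$$R_i=\overline{O_i}\cap\{|\vp_i-b_i|\ge\eta_i\}.$$
Using \eqref{shrink}, pass to a subsequence along which
$|\vp_i-b_i|\le\eta_i/2$ on $\overline{O_m}$ whenever $m>i$. The sets
$R_i$ are then pairwise disjoint. Thus every point of $M$ has a
neighbourhood on which at most one of $h_1,\dots,h_N$ is nonconstant.
Their sum is locally $1$-Lipschitz, and therefore $1$-Lipschitz,
because $M$ is convex. This proves \eqref{claim}.

The functional $\zeta(z)=\sum_{i\le N}\la S_{\vp_i}z,u_i\ra$ has norm
at most $N$ on $Z$, and on $\cM$ it is integration of
$\sum_{i\le N}h_i$. When $N$ is a power of $4$, Lemma~\ref{root} gives
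$$N\delta<\lim_k\zeta(y_k)\le2\e^{-1}\sqrt N\sup_k\|y_k\|_E .$$
This fails for large $N$.
\end{proof}

\paragraph{Proof of Theorem~\ref{interp}.}
There are countably many tests, so we must show that \eqref{hyp}
implies mean convergence of $F$ in $E$. For $\vp\in\Phi$ let $G_\vp$
be the mean limit of $S_\vp F_k$. Then
$S_\vp F_k=\bE(G_\vp|\cF_k)$, and the convergence also takes place
almost surely. By Fatou's lemma $\Theta=\liminf_k\|F_k\|_E$ is
integrable. Put
$$H_r=\sup_{j>r}\ \sup_{\vp\in\Phi_j}\|G_\vp\|_1 .$$
Almost surely $H_r\le\Theta$, and $(F_k(\omega))$ has a subsequence
that is bounded in $E$. Lemma~\ref{small}, applied to this
subsequence, gives $H_r\to0$ almost surely. Hence $\bE H_r\to0$.

For $j>r$ we have $p_{j,0}(F_k)\le\bE(H_r|\cF_k)$. Since
$p=\sup_jp_{j,0}$, it follows that
$$\bE\, p(F_k-F_m)\le\sum_{j\le r}\bE\, p_{j,0}(F_k-F_m)+2\,\bE H_r .$$
Together with Lemma~\ref{level}, this shows that $F$ is Cauchy for $p$
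and for all $p_{j,l}$. By Lemma~\ref{sums} it is Cauchy for
$\|\cdot\|_Z$, and hence for each $\|\cdot\|_n$. A second application
of Lemma~\ref{sums} shows that it is Cauchy for $\|\cdot\|_E$. \qed

\section{Hardy Martingales and Lipschitz Isomorphisms}\label{hardy}

We first relate control by $L^1$ to Hardy martingales. Then we state
the main theorem and prove it by applying Theorem~\ref{interp} to the
coordinates of a nonlinear shift.

\paragraph{Hardy Martingales in $L^1$.}
The square function inequality of Bourgain \cite{bourgain} and Garling
\cite{garling}, combined with Davis' inequality, gives an absolute
constant $C$ such that
\begin{equation}\label{max}
\bE\max_{k\le n}|H_k|\le C\,\bE|H_n|
\end{equation}
for all scalar Hardy martingales $H$; see \cite[Section 3]{thin}.

\begin{prop}\label{arnp}
If $E$ is controlled by $L^1$, then every $L^1$-bounded Hardy
martingale in $E_\bC$ converges in mean. In particular $E_\bC$ has the
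ARNP.
\end{prop}
\begin{proof}
Let $F$ be such a martingale, extend $S$ complex linearly, and put
$H_k=SF_k$. Regard $H_k$ as an integrable function on
$\bT^\bN\times\bR$. For almost every $t$, the sequence $H_k(\cdot,t)$
is a scalar Hardy martingale. By \eqref{max} and monotone convergence,
$$\int_\bR\bE\sup_k|H_k(\cdot,t)|\,dt\le C\sup_k\bE\|H_k\|_1<\infty.$$
Doob's convergence theorem and dominated convergence show that $(H_k)$
converges in $L^1(\bT^\bN\times\bR)$. Now apply (A) to the real and
imaginary parts of $F$.
\end{proof}

\begin{theor}\label{main}
There is a separable Banach space $E$ which is controlled by $L^1$ and
Lipschitz isomorphic to $E\oplus c_0$. Consequently the separable
complex Banach spaces $E_\bC$ and $E_\bC\oplus c_0(\bC)$ are Lipschitz
isomorphic, while the first has the ARNP and the second does not.
\end{theor}

\paragraph{Comments.}
\begin{enumerate}
\item The bidual of $E$ contains $c_0$, so $E$ has no finite cotype.
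Hardy martingales in $E_\bC$ converge even though they obey no cotype
or unconditionality estimate.
\item By Aharoni's theorem $E_\bC$ contains a bi-Lipschitz copy of
$L^1/H^1_0$. It contains no linear copy of that space.
\item We do not know whether $c_0$ may be replaced in
Theorem~\ref{main} by $L^1/H^1_0$ or by $C[0,1]$.
\end{enumerate}

The geometric input is the following result from
\cite[Sections 3 and 4]{oai2}, which we formulate in terms of
conditions (L1) and (L2).

\begin{theor}\label{shift}
There is a countable set $\Gamma$ with the following property. Put
$U=c_0(\Gamma)$ and $D=c_0\oplus_\infty U$. Let $P:D\to U$ be the
projection and $B$ the closed unit ball of $D$. There are a
bi-Lipschitz bijection $g:D\to U$ and a map $q:B\to U$ such that
$g(0)=q(0)=0$,
$$g(x)-Px=\|x\|\,q(x/\|x\|),\qquad x\ne0,$$
and the coordinate functions of $q/5$ form a localized family on $B$.
\end{theor}

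\begin{proof}
\emph{Weights.} For $j\ge1$ choose a finite Lipschitz partition of
unity $(\alpha_\xi)_{\xi\in A_j}$ on $[-1,1]^j$ and Lipschitz
functions $0\le\beta_\xi\le1$, such that $\beta_\xi=1$ on
$\{\alpha_\xi\ne0\}$ and $\{\beta_\xi\ne0\}$ has diameter at most
$1/j$ in the maximum norm. Let $L_j$ bound the Lipschitz constants of
$(\alpha_\xi)$, as a map into $\ell^1(A_j)$, and of $(\beta_\xi)$, as
a map into $\ell^\infty(A_j)$. Let $A_0$ be a single point, with
$\alpha=\beta=1$.

Put $\eta=10^{-3}$ and choose $1>\rho_1>\rho_2>\dots>0$ with
$\rho_jL_j\le\eta$ and $\rho_{j+1}\le e^{-1/\eta}\rho_j$. For $m\ge1$
define a continuous path $\theta^m=(\theta^m_0,\dots,\theta^m_m)$ on
$[0,1]$, with values in the Euclidean unit sphere. It equals $e_0$ on
$[\rho_1,1]$ and $e_m$ on $[0,\rho_{m+1}]$. As $r$ decreases from
$\rho_j$ to $\rho_{j+1}$, where $1\le j\le m$, it runs along the
quarter circle from $e_{j-1}$ to $e_j$ with constant speed in
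$\log r$. Thus
\begin{equation}\label{theta}
\begin{gathered}
\|\theta^m(r)\|_1\le2,\qquad
\|\theta^m(r)-\theta^m(r')\|_1\le3\eta\,|\log(r/r')|,\\
\theta^m_j(r)=0\ \text{ if $j\ge1$ and $r\ge\rho_j$},\qquad
\theta^m_j(r)=0\ \text{ if $j<m$ and $r\le\rho_{j+2}$}.
\end{gathered}
\end{equation}

For $\lambda=(i,n)\in\bN^2$ let $\Gamma_\lambda$ be a copy of the
disjoint union of $A_0,\dots,A_{i+n}$. Let $\Gamma$ be the disjoint
union of these finite blocks. Write $x\in D$ as
$(x^{i,n})_{i\ge1,n\ge0}$. Here $x^{i,0}\in\bR$ are the coordinates of
the first summand, and $x^{i,n}\in\ell^\infty(\Gamma_{i,n})$ for
$n\ge1$. Put
$$r_{i,n}(x)=\max(\|x^{i,n-1}\|,\|x^{i,n}\|).$$
Also enumerate all scalar coordinates of $x$ as $x_1,x_2,\dots$, and
let $\pi_jx=(x_1,\dots,x_j)$. For $\sigma\in B$, $\lambda=(i,n)$ and
$\xi\in A_j$ with $j\le i+n$, define
$$
v^\lambda_\xi(\sigma)=\theta^{i+n}_j(r_\lambda(\sigma))\,
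\beta_\xi(\pi_j\sigma),\qquad
w^\lambda_\xi(\sigma)=\theta^{i+n}_j(r_\lambda(\sigma))\,
\alpha_\xi(\pi_j\sigma).
$$
These are continuous in $\sigma$. We have $\|v^\lambda\|_\infty\le1$,
$\|w^\lambda\|_1\le2$ and $\la w^\lambda,v^\lambda\ra=1$. If
$r=r_\lambda(\sigma)\le r'=r_\lambda(\sigma')$, then
\begin{equation}\label{slow}
r\,\|v^\lambda(\sigma)-v^\lambda(\sigma')\|_\infty,\quad
r\,\|w^\lambda(\sigma)-w^\lambda(\sigma')\|_1\ \le\
5\eta\,\|\sigma-\sigma'\| .
\end{equation}
Indeed, we may assume $r>0$. By \eqref{theta}, changing $\pi_j\sigma$
to $\pi_j\sigma'$ contributes at most
$\sum_{j\ge1}\theta^{i+n}_j(r)\,rL_j\|\sigma-\sigma'\|
\le2\eta\|\sigma-\sigma'\|$. Changing $r$ to $r'$ afterwards
contributes at most $3\eta\, r\log(r'/r)\le3\eta\|\sigma-\sigma'\|$.

\emph{Linear shifts.} For each $\lambda$ fix the pair
$(v^\lambda,w^\lambda)$ belonging to some point of $B$, which may
depend on $\lambda$. Define $T:D\to U$ by
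$$
\begin{gathered}
a_{i,0}=x^{i,0},\qquad a_{i,n}=\la w^{i,n},x^{i,n}\ra,\\
(Tx)^{i,n}=x^{i,n}+(a_{i,n-1}-a_{i,n})\,v^{i,n}.
\end{gathered}
$$
Substitution shows that $T$ is invertible and that $x=T^{-1}y$ is
given by
\begin{equation}\label{inverse}
\begin{gathered}
b_{i,n}=\la w^{i,n},y^{i,n}\ra,\qquad x^{i,0}=b_{i,1},\\
x^{i,n}=y^{i,n}-(b_{i,n}-b_{i,n+1})\,v^{i,n}.
\end{gathered}
\end{equation}
Hence $\|T-P\|\le4$, $\|T\|\le5$ and $\|T^{-1}\|\le5$. Let $T_\sigma$
be the shift in which all pairs are taken at $\sigma$. Set
$$q(\sigma)=T_\sigma\sigma-P\sigma,\qquad g(x)=T_{x/\|x\|}\,x,\qquad
g(0)=0 .$$

\emph{Lipschitz bounds.} Given $\sigma,\sigma'\in B$, let $T$ use at
each $\lambda$ the pair of that point at which $r_\lambda$ is larger.
Then
\begin{equation}\label{freeze}
\|T_\sigma\sigma-T\sigma\|,\quad\|T_{\sigma'}\sigma'-T\sigma'\|\ \le\
30\eta\,\|\sigma-\sigma'\| .
\end{equation}
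To see this for $\sigma$ in the block $(i,n)$, note that
$|a_{i,n-1}-a_{i,n}|\le4r_{i,n}(\sigma)$. By \eqref{slow}, replacing
$v^{i,n}$ costs at most $20\eta\|\sigma-\sigma'\|$, and replacing
$w^{i,n}$ and $w^{i,n-1}$ costs at most $5\eta\|\sigma-\sigma'\|$
each. In particular $\Lip(q)\le4+60\eta\le5$.

For nonzero $x,x'$ apply \eqref{freeze} to $\sigma=x/\|x\|$ and
$\sigma'=x'/\|x'\|$. Since
\begin{equation}\label{normalize}
\max(\|x\|,\|x'\|)\,\|\sigma-\sigma'\|\le2\|x-x'\| ,
\end{equation}
we obtain $\|g(x)-g(x')-T(x-x')\|\le120\eta\|x-x'\|$. As
$120\eta<1/5$, the map $g$ is bi-Lipschitz. The case $x'=0$ is
immediate. It follows that $g$ has closed range.

\emph{Surjectivity.} Let $y\ne0$ be supported in the blocks with
$i,n\le N$. By \eqref{inverse}, $T_\sigma^{-1}y$ lies in the finite
dimensional space $D_N$ of vectors supported on $i\le N$,
$0\le n\le N$. Brouwer's theorem gives a fixed point of the continuous
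self-map
$$\sigma\mapsto T_\sigma^{-1}y/\|T_\sigma^{-1}y\|$$
of $B\cap D_N$. At this point $x=T_\sigma^{-1}y$ satisfies $g(x)=y$.
So the range of $g$ is dense, and $g$ is onto.

\emph{Localization.} Let $\Phi_j$ consist of the coordinates of $q/5$
with index $(\lambda,\xi)$, $\xi\in A_j$. Such a function is
$1$-Lipschitz and bounded by $1$. It depends on finitely many
coordinates, and it vanishes wherever $v^\lambda_\xi$ does.

Put $t_m(\sigma)=\sup_{k>m}|\sigma_k|$ and $s_j=\rho_{j+2}$. For fixed
$j$ and $m$, all but finitely many $\lambda=(i,n)$ satisfy both
$i+n>j$ and $r_\lambda\le t_m$. By \eqref{theta}, the corresponding
members of $\Phi_j$ vanish on $\{t_m\le s_j\}$. This is (L1). For (L2)
take $\varrho(\sigma,\sigma')=\sup_k|\sigma_k-\sigma'_k|/k$. A
Lipschitz function of finitely many coordinates is
$\varrho$-Lipschitz. For $j\ge1$ the set $\{v^\lambda_\xi\ne0\}$ has
$\varrho$-diameter at most $2/j$.
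\end{proof}

\paragraph{Proof of Theorem~\ref{main}.}
Apply Theorem~\ref{interp}, with $M=B$, to the coordinate functions
$\vp_\gamma$, $\gamma\in\Gamma$, of $q/5$. We get a separable space
$E$ controlled by $L^1$ and a Lipschitz map $K:B\to E$. The operator
$$Qz=(5\vp_\gamma^*(z))_{\gamma\in\Gamma}$$
is bounded from $E$ to $\ell^\infty(\Gamma)$ and satisfies $QK=q$. It
takes values in $U$, since $K(B)$ has dense span. Put
$\widetilde K(x)=\|x\|K(x/\|x\|)$ and $\widetilde K(0)=0$. By
\eqref{normalize}, $\widetilde K:D\to E$ is Lipschitz. Moreover
$Q\widetilde K=g-P$.

Following \cite[Section 2]{oai2}, define a Lipschitz map by
$$\Psi:E\oplus c_0\to E,\qquad\Psi(z,t)=z+\widetilde K(t,Qz).$$
Then $Q\Psi(z,t)=g(t,Qz)$. So if $z'=\Psi(z,t)$, we recover $(z,t)$
from the formulas
\begin{equation}\label{recover}
(t,u)=g^{-1}(Qz'),\qquad z=z'-\widetilde K(t,u).
\end{equation}
Conversely, let $z'\in E$ be arbitrary and define $t,u,z$ by
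\eqref{recover}. Then $Qz=g(t,u)-(g(t,u)-u)=u$, and therefore
$\Psi(z,t)=z'$. Thus $\Psi$ is bijective, and \eqref{recover} is a
Lipschitz inverse.

Applying $\Psi$ to real and imaginary parts gives a Lipschitz
isomorphism from $E_\bC\oplus c_0(\bC)$ onto $E_\bC$. The latter space
has the ARNP by Proposition~\ref{arnp}. \qed

\section{Further Applications}\label{app}

We use Theorem~\ref{interp} once more to obtain property (C), by an
argument that does not depend on Theorem~\ref{shift}. Then we show
that (A) has consequences beyond Hardy martingales.

\subsection{Almost Isometric Embeddings}

\begin{theor}\label{universal}
There is a separable Banach space with properties {\rm(A)}, {\rm(B)}
and {\rm(C)}.
\end{theor}

Let $M$ be the closed unit ball of $C[0,1]$. Fix a dense sequence
$(x_n)$ in $M$, and put $t_n(x)=\min_{i\le n}\|x-x_i\|$. We need to
approximate Lipschitz functions by functions that satisfy (L1).

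\begin{lemma}\label{clamp}
Let $s>0$, let $\psi:M\to\bR$ be $1$-Lipschitz, and put
$v_n=s\lfloor\psi(x_n)/s\rfloor$. There is a $1$-Lipschitz function
$h$ with $|h-\psi|\le2s$, whose restriction to $\{t_n\le s\}$ is
determined by $v_1,\dots,v_n$ for every $n$.
\end{lemma}
\begin{proof}
Put $e_n(x)=(\|x-x_n\|-s)_+$, and let $C_n^x$ be the nearest point map
from $\bR$ onto $I_n(x)=[v_n-e_n(x),v_n+e_n(x)]$. Define
$$h(x)=C_1^x\circ\dots\circ C_n^x(0)\qquad\text{whenever }t_n(x)\le s.$$
For such $n$ one of the maps $C_1^x,\dots,C_n^x$ is constant, so the
value does not depend on $n$. On $\{t_n\le s\}$ the formula involves
only $v_1,\dots,v_n$.

The number $C_n^x(u)$ is the median of $u$ and the two endpoints of
$I_n(x)$. The median is $1$-Lipschitz for the maximum norm on $\bR^3$,
so by induction $h$ is $1$-Lipschitz. Finally
$|\psi(x)-v_n|\le e_n(x)+2s$. Hence each $I_n(x)$ meets the interval
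$[\psi(x)-2s,\psi(x)+2s]$. Every $C_n^x$ therefore maps this interval
into itself, and a constant $C_n^x$ has its value there.
\end{proof}

\paragraph{Proof of Theorem~\ref{universal}.}
Fix $0<\e\le1/100$, and put $r_j=2^{1-j}$ and $s_j=\e r_j$ for
$j\ge0$. For $m\in\bN$ and $a\in s_j\bZ\cap[0,r_j]$, apply
Lemma~\ref{clamp} with $s=s_j$ to $\psi(x)=(a-\|x-x_m\|)_+$. The
function $\vp=(h-2s_j)_+$ satisfies
$$0\le\vp\le\psi\le\vp+4s_j .$$
Let $\Phi_j$ be the set of these functions $\vp$. For fixed $j$ each
$v_n$ takes finitely many values, which gives (L1). The set
$\{\vp\ne0\}$ has diameter at most $2r_j$, so (L2) holds for the norm
metric.

Let $x,y\in M$ have distance $d\in(r_j/2,r_j]$. Choose $m$ with
$\|x-x_m\|\le s_j$, and $a\in s_j\bZ$ with $d-2s_j\le a\le d-s_j$.
Then $\vp(y)=0$ and $\vp(x)\ge d-7s_j\ge(1-14\e)d$.
Theorem~\ref{interp} therefore provides a separable space $E_\e$
controlled by $L^1$, and $K:M\to E_\e$ with $K(0)=0$ and
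\begin{equation}\label{ball}
(1-14\e)\|x-y\|\le\|K(x)-K(y)\|\le(1+2\e)\|x-y\| .
\end{equation}

We pass from the ball to all of $C[0,1]$ by the usual gluing along a
logarithmic scale. For $k\in\bZ$ put
$$R_k=e^{(k+1)/\e},\qquad K_k(x)=R_kK(x/R_k),\qquad
\tau_k(r)=(1-|\e\log r-k|)_+ .$$
Then $\sum_k\tau_k=1$ and
$\sum_k|\tau_k(r)-\tau_k(r')|\le2\e|\log(r/r')|$. Also $\tau_k(r)=0$
for $r\ge R_k$. Define $G:C[0,1]\to\ell^1(\bZ,E_\e)$ by $G(0)=0$ and
$$G(x)=\big(\tau_k(\|x\|)K_k(x)\big)_{k\in\bZ},$$
where terms with a zero coefficient are read as zero. For
$0<\|y\|\le\|x\|$ the $k$-th coordinate of $G(x)-G(y)$ is
$$\tau_k(\|x\|)\big(K_k(x)-K_k(y)\big)
+\big(\tau_k(\|x\|)-\tau_k(\|y\|)\big)K_k(y).$$
The norms of the first terms add up to a number within the bounds
\eqref{ball}. Those of the second terms add up to at most
$$2\e(1+2\e)\|y\|\log(\|x\|/\|y\|)\le3\e\|x-y\| .$$
For $y=0$ there are no second terms. Thus $G$ has distortion at most
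$(1+5\e)/(1-17\e)$.

Take the $\ell^1$-sum of the space from Theorem~\ref{main} and of all
the spaces $\ell^1(\bZ,E_{1/n})$, $n\ge100$. It satisfies (A) by
Lemma~\ref{sums}, and it inherits (B) from its first summand. It
satisfies (C), because every separable metric space is isometric to a
subset of $C[0,1]$. \qed

\subsection{Riesz Sets}

Let $G$ be a compact metrizable abelian group with Haar measure $m$. A
set $\Lambda$ of characters is a \emph{Riesz set} if every scalar
measure with spectrum in $\Lambda$ is absolutely continuous. Say that
a complex Banach space $X$ has property $(R_\Lambda)$ if every
$X$-valued Borel measure of bounded variation with spectrum in
$\Lambda$ has a Bochner density with respect to $m$. For $G=\bT$ and
$\Lambda=\bN$ this is the vector valued theorem of F.~and M.~Riesz.

\begin{prop}
Let $E$ be the space of Theorem~\ref{main}. For every infinite Riesz
set $\Lambda$, the space $E_\bC$ has $(R_\Lambda)$, and the Lipschitz
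isomorphic space $E_\bC\oplus c_0(\bC)$ does not.
\end{prop}
\begin{proof}
Let $\nu$ be an $E_\bC$-valued measure of bounded variation with
spectrum in $\Lambda$. Since $S\nu$ has bounded variation, the formula
$$\kappa(A\times I)=\int_I(S\nu(A))(t)\,dt$$
defines a finite complex measure on $G\times\bR$. The marginal of
$|\kappa|$ on $\bR$ is absolutely continuous, so we may disintegrate
$\kappa=\int\kappa_t\,dt$. The dual group is countable, hence almost
every $\kappa_t$ has spectrum in $\Lambda$ and is absolutely
continuous. Thus $\kappa$ has a density in $L^1(G\times\bR)$, which is
a Bochner density for $S\nu$.

Choose increasing finite partitions $\mathcal P_k$ that generate the
Borel sets of $G$. Scalar components of $\nu$ are absolutely
continuous, so $\nu$ vanishes on null sets. Therefore
$$F_k=\sum_{A\in\mathcal P_k,\ m(A)>0}1_A\,\frac{\nu(A)}{m(A)}$$
is an $L^1$-bounded martingale. We have just shown that $(SF_k)$
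converges in mean. By (A) so does $(F_k)$, and its limit is a density
for $\nu$.

Finally let $\gamma_1,\gamma_2,\dots$ be distinct elements of
$\Lambda$. The measure $A\mapsto(\int_A\gamma_n\,dm)_n$ takes values
in $c_0(\bC)$, has bounded variation, and has spectrum in $\Lambda$.
Its only possible density is $(\gamma_n)_n$, which does not take
values in $c_0(\bC)$.
\end{proof}

\end{document}
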